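# The inviscid limit of the one-dimensional compressible Navier–Stokes equations without power-law assumptions on the pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finite-energy solutions of the one-dimensional barotropic Navier–Stokes equations converge strongly, along a subsequence, to a solution of the Euler equations as the viscosity vanishes. Earlier results require the pressure to be asymptotic to a power law, at an algebraic rate, both at the vacuum and at infinity. We remove both requirements and assume only inequalities on the pressure. Under a mild further condition on the pressure, the limit satisfies the local energy inequality with no higher moments of the data. The main step is a reduction theorem for Young measures that uses no expansion of the entropy kernel.

## 1. Introduction

For $t>0$ and $x\in\mathbb R$, consider
$$\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p(\rho))_x=\varepsilon u_{xx}.\tag{1.1}$$
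The case $\varepsilon=0$ is the Euler system.

### Known results

Chen and Perepelitsa [CP] proved the inviscid limit for large data when $p=\kappa\rho^\gamma$, $\gamma>1$, in the finite-energy framework of LeFloch and Westdickenberg [LW].

For other genuinely nonlinear pressure laws, the large-data results known to me rest on the Chen–LeFloch expansion of the entropy kernel [CL]. They require
$$p=\kappa_1\rho^{\gamma_1}\big(1+O(\rho^{\gamma_1-1})\big)\ \ (\rho\to0),\qquad p=\kappa_2\rho^{\gamma_2}\big(1+O(\rho^{-\delta})\big)\ \ (\rho\to\infty),\tag{1.2}$$
with $1<\gamma_1<3$, $1\le\gamma_2\le\gamma_1$, $\delta>0$, and matching bounds on three or four derivatives.

- Schrecker and Schulz treated pressures that are exactly linear at high density [SS1], and then the case $\gamma_2=1$ [SS2].
- Chen, Huang, Li, Wang and Wang [CHLWW] built the compactness framework for $6/5<\gamma_2\le\gamma_1$. It is the framework used in [CCYZ], in [CHW] (which allows $1<\gamma_2\le\gamma_1$), and in [CCCY].

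For general pressures, the local energy inequality is obtained in [SS1, Appendix] and [CHW] under an additional fourth-moment assumption on the data. For $\gamma$-laws and a parabolic approximation, [CHW] obtains it from finite energy alone.

### New results

We assume:

- **(H1)** $p\in C^3(0,\infty)$, $p(0+)=0$, $p'>0$ and $\rho p''+2p'>0$.
- **(H2)** $\rho|p''|+\rho^2|p'''|\le Cp'$.
- **(H3)** $\displaystyle\int_0^1\frac{\sqrt{p'}}{\rho}\,d\rho<\infty$, $\quad\displaystyle\lim_{\rho\to0}\frac{p'}{\rho^2}=\infty$, $\quad\displaystyle\liminf_{\rho\to\infty}p'>0$.

Every law satisfying (H1) and (1.2) satisfies (H2) and (H3). The following laws are also covered, and lie outside (1.2).

1. All finite sums $\sum\kappa_j\rho^{\gamma_j}$ with $\kappa_j>0$, at least two distinct exponents, and $1<\min\gamma_j<3$. An example is $\rho^{7/5}+\rho^{5/3}$.
2. Laws with logarithmic factors, such as $\rho\log(1+\rho)$, and nearly isothermal laws with $p'=|\log\rho|^{-\sigma}$ near the vacuum, $\sigma>2$.
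3. Laws whose local exponent $\Gamma=1+\rho p''/p'$ has no limit at either end. It suffices that $\Gamma\ge1$ be bounded in $C^1$ as a function of $\log\rho$ and stay in a compact subset of $(1,3)$ near the vacuum.

Let $e(\rho)=\int_0^\rho p(r)r^{-2}dr$ and $\Pi=\rho e$. Fix end states $(\rho_\pm,u_\pm)$ with $\rho_\pm>0$, and smooth functions $\bar\rho>0$, $\bar u$ that equal them for large $\pm x$. Put
$$e^*=\Pi(\rho)-\Pi(\bar\rho)-\Pi'(\bar\rho)(\rho-\bar\rho),\qquad \mathcal E[\rho,u]=\int\Big(\tfrac12\rho(u-\bar u)^2+e^*\Big)dx .$$

We call $(\rho_0^\varepsilon,u_0^\varepsilon)$ an *admissible approximation* of $(\rho_0,u_0)$ if

- $\rho_0^\varepsilon-\bar\rho$ and $u_0^\varepsilon-\bar u$ lie in $H^2$, and $\inf\rho_0^\varepsilon>0$;
- $(\rho_0^\varepsilon,\rho_0^\varepsilon u_0^\varepsilon)\to(\rho_0,\rho_0u_0)$ in $L^1_{loc}$;
- $\mathcal E[\rho_0^\varepsilon,u_0^\varepsilon]+\varepsilon^2\int|\partial_x\rho_0^\varepsilon|^2(\rho_0^\varepsilon)^{-3}dx$ is bounded.

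For such data, (1.1) has a unique global solution with $\rho>0$ and $(\rho-\bar\rho,u-\bar u)\in C([0,\infty);H^2)$. This is classical [K, H]. The global behaviour of $p$ enters only through pointwise density bounds, which we check in Section 5.

**Theorem 1.** *Assume (H1)–(H3), and let $\rho_0\ge0$ and $u_0$ satisfy $\mathcal E[\rho_0,u_0]<\infty$. Then admissible approximations exist. For any of them, every sequence $\varepsilon\to0$ has a subsequence along which*
$$(\rho^\varepsilon,\rho^\varepsilon u^\varepsilon)\to(\rho,\rho u)\quad\text{a.e. and in }L^{r_1}_{loc}\times L^{r_2}_{loc},\qquad 1\le r_1<2,\quad 1\le r_2<\tfrac32 .$$
*The limit has the following properties.*

*(i) It is a weak solution of the Euler system with data $(\rho_0,\rho_0u_0)$. Moreover $\mathcal E[\rho,u]\in L^\infty_{loc}[0,\infty)$ and $\rho p+\rho|u|^3+p|u|\in L^1_{loc}([0,\infty)\times\mathbb R)$.*

*(ii) There is a signed measure $\mu(dt,dx,ds)$, finite on bounded time intervals and with nonnegative $(t,x)$-marginal, such that*
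$$\iint(\eta^\psi\varphi_t+q^\psi\varphi_x)\,dx\,dt+\int\eta^\psi(\rho_0,u_0)\varphi(0,x)\,dx=\int\varphi\,\psi''(s)\,d\mu\tag{1.3}$$
*whenever $\varphi\in C_c^\infty([0,\infty)\times\mathbb R)$ and $\psi''\in C_c^\infty(\mathbb R)$. Here $(\eta^\psi,q^\psi)$ is the weak entropy pair generated by $\psi$ (Section 2).*

*(iii) Suppose also that $e\le C(p/\rho+p^{2/3})$ for $\rho\ge1$. Then*
$$\partial_t\big(\tfrac12\rho u^2+\rho e\big)+\partial_x\big(u(\tfrac12\rho u^2+\rho e+p)\big)\le0$$
*holds weakly, with initial value $\frac12\rho_0u_0^2+\rho_0e(\rho_0)$.*

The condition in (iii) holds if $\liminf_{\rho\to\infty}\rho p'/p>1$, since then $e\le Cp/\rho$. It also holds if $\limsup_{\rho\to\infty}\rho p'/p<3$, since then $e\le Cp^{2/3}$. So it holds whenever $\rho p'/p$ has a limit, and in particular under (1.2). We do not need the bound on $\int\rho_0^\varepsilon|u_0^\varepsilon-\bar u|\,dx$ used in [CP, SS1].

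The theorem does not cover pressures that behave at the vacuum like $\rho$, or like $\rho^\gamma$ with $\gamma\ge3$. For the latter, the exact power law is treated in [CP].

### Method

The core is Theorem 2 in Section 3. Tartar's relation says that a certain bilinear form on entropies has rank at most two. Testing it on high-frequency wave packets shows that the distributions of the Riemann invariants are singular measures. Singularity then lets us split one relation into two, and these force a Dirac mass.

High-frequency entropies go back to Lax and DiPerna [D], and entropies with one-sided support to Serre [S]. The aim of showing that the averaged kernel vanishes at the Riemann invariants of the support comes from Lions, Perthame and Souganidis [LPS]; see also [LW, SS1]. Section 5 adapts estimates from [K, LPT, CP].

## 2. Weak entropies

Set
$$c=\sqrt{p'},\quad k=\int_0^\rho\frac{c(r)}r\,dr,\quad v=\frac1\rho,\quad a=\rho c,\quad W=v+a,\quad w=u+k,\quad z=u-k .$$
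By (H3), $k$ maps $(0,\infty)$ onto itself. We use $(k,u)\in\mathbb H=(0,\infty)\times\mathbb R$ as the state variable. Primes on functions of $k$ denote $d/dk$, while $p',p'',p'''$ keep their meaning. Then $dv/dk=-1/a$, $dp/dk=a$ and $de/dk=p/a$. Define
$$\beta=\frac{a'}{2a}=\frac{\rho p''+2p'}{4c^3}>0,\qquad\Theta(k)=\int_1^k\beta^2,\qquad \mathcal I(k)=\beta(k)+\Big|\int_1^k(\beta^2+|\beta'|)\Big| .$$

**Lemma 2.1.**

*(a) $\beta\le C/c$ and $|\beta'|\le C/c^2$, so both are bounded away from $k=0$. As $k\to0$, we have $a\to0$ and $\beta=o(a^{-1/2})$. Also $a^{-1/2}\le C(1+v)$.*

*(b) $\mathcal I\le C(a^{-1/2}+\log(2+a))$. Hence $(1+\mathcal I)(1+a^{1/2})\le CW$.*

*(c) $1/W$ is Lipschitz in $k$ and tends to $0$ as $k\to0$.*

*(d) For $\rho\ge1$ we have $\rho\le Ca$, $a\le Cp$ and $p\le C\rho e$. As $\rho\to\infty$, $e\to\infty$ and $e=o(p)$.*

*Proof.* By (H2), the values of $c$ on $[\rho/2,\rho]$ are uniformly comparable. Hence $c\le Ck$, $\rho p'\le Cp$ and $p(\rho)\le Cp(\rho/2)\le C\rho e$. Also $e\le\int_0^\rho c^2dr/r<\infty$.

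The function $c\beta=(2+\rho p''/p')/4$ is bounded and Lipschitz in $\log\rho$. This gives the first bounds in (a). The rest of (a) follows from $a/c^2=\rho/c\to0$ at the vacuum.

For (b), use $(\beta^2+|\beta'|)\,dk\le C\,d\rho/a$. At high density $a\ge\rho/C$. For $\rho\le1$,
$$\int_\rho^1\frac{dr}{r\,c(r)}\le\int_0^\infty\min\Big(\frac1{\rho c(\rho)},\frac C{r^2}\Big)dr\le Ca^{-1/2}.$$

For (c), note that $|W'|\le CW/c\le CW^2$. The remaining claims in (d) follow from $c\ge1/C$ for $\rho\ge1$ and from $e(\rho)\le e(R)+p(\rho)/R$. ∎

### The kernel

We write entropy pairs as $\eta=\rho\Phi$, $q=\rho u\Phi+\Psi$, where $X=(\Phi,\Psi)$ solves
$$\Psi_u=a\Phi_k,\qquad\Psi_k=a\Phi_u .$$
For solutions of (1.1), a direct computation gives
$$\eta_t+(q-\varepsilon\Phi_uu_x)_x=-\varepsilon\Phi_{uu}u_x^2-\varepsilon\Phi_{uk}u_xk_x .\tag{2.1}$$

Define the *components* $F,G$ of $X$ by $\Phi=a^{-1/2}(F+G)$ and $\Psi=a^{1/2}(F-G)$. They solve
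$$(\partial_k-\partial_u)F=\beta G,\qquad(\partial_k+\partial_u)G=\beta F.\tag{2.2}$$
We also set
$$X_1\wedge X_2=\Phi_1\Psi_2-\Phi_2\Psi_1=2(G_1F_2-F_1G_2).$$

Regard $k$ as time. The Cauchy problem for (2.2) from a level $k_*>0$ has propagation speed one, preserves nonnegativity, and has the solution $F=G=a^{1/2}$. By comparison and by the $L^2$ identity, respectively,
$$a^{-1/2}\max(\|F\|_{L^\infty},\|G\|_{L^\infty})\quad\text{and}\quad a^{-1}\big(\|F\|_{L^2}^2+\|G\|_{L^2}^2\big)\quad\text{are nonincreasing in }k.\tag{2.3}$$

Start at $k=\delta$ with $F=G=\frac12a^{1/2}\psi(u)$. Then $2a^{-1/2}F$ and $2a^{-1/2}G$ are averages of $\psi(u+\cdot)$ against probability measures on $[-k,k]$. By (2.3), the averages obtained from two starting levels $\delta<\delta'$ differ by at most $\delta'\operatorname{Lip}\psi$.

Letting $\delta\to0$ therefore gives probability measures $\pi_k^\pm$ on $[-k,k]$. By the symmetry of (2.2) they are reflections of each other. Put $\pi_k=\frac12(\pi_k^++\pi_k^-)$, and define $X^\psi$ by
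$$\Phi^\psi=\int\psi(u+s)\,d\pi_k(s),\qquad\Psi^\psi=\frac a2\int\psi(u+s)\,d(\pi^+_k-\pi_k^-)(s).$$
These give the weak entropy pairs $(\eta^\psi,q^\psi)$, which we set to zero at the vacuum.

For smooth $\psi$, the components of $X^\psi$ solve (2.2), and
$$\Psi^\psi=\int_0^ka\,\Phi^\psi_u\,dk,\qquad\Phi^\psi_u=\Phi^{\psi'},\qquad\Phi^\psi_{uu}=\Phi^{\psi''},\qquad\Phi^\psi_{uk}=\Psi^{\psi''}/a.\tag{2.4}$$
We always have $|\Phi^\psi|\le\sup|\psi|$ and $|\Psi^\psi|\le a\sup|\psi|$. The generators $1$, $s$ and $s^2/2$ give $(1,0)$, $(u,p)$ and $(u^2/2+e,\,pu)$.

**Lemma 2.2.** *On each compact subset of $(-k,k)$, $\pi_k$ dominates a positive multiple of Lebesgue measure.*

*Proof.* Let $\psi\ge0$ be smooth and let $0<2k_*<k$. Integrating (2.2) along characteristics gives
$$G(k,u)\ge\int_{k_*}^k\beta(\kappa)\,F(k_*,z+2\kappa-k_*)\,d\kappa\ge\tfrac14a(k_*)^{1/2}\Big(\min_{[k_*,k]}\beta\Big)\int_{z+2k_*}^{w-2k_*}\psi .\qquad∎$$

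### Exponential generators

**Lemma 2.3.** *For $\psi=e^{\xi s}$ with $\xi>0$, write $F=\Lambda_\xi(k)e^{\xi w}$ and $G=R_\xi(k)F$. Then $0<R_\xi\le1$ and $0<\Lambda_\xi/\Lambda_\xi(1)\le C(1+a^{1/2})$. As $\xi\to\infty$,*
$$R_\xi(k)\to0,\qquad\Lambda_\xi(k)/\Lambda_\xi(1)\to1,\qquad\xi\Lambda_\xi(1)\to0 .$$
*In particular, $\pi_k^\pm$ have no atoms at $k$ or $-k$.*

*Proof.* The kernel representation gives $F,G>0$ and $\Lambda_\xi\le\frac12a^{1/2}$. By (2.4), $\Psi>0$, so $R_\xi\le1$. From (2.2),
$$\Lambda_\xi'=\beta R_\xi\Lambda_\xi,\qquad R_\xi'=-2\xi R_\xi+\beta(1-R_\xi^2).$$
The first equation gives the stated bound on $\Lambda_\xi/\Lambda_\xi(1)$. The second gives, for $k\ge k_0>0$,
$$R_\xi(k)\le e^{-2\xi(k-k_0)}+\int_{k_0}^ke^{-2\xi(k-\kappa)}\beta(\kappa)\,d\kappa .$$
The first two limits follow.

For the third, fix $\delta>0$ and choose $k_0$ with $a(k_0)=\delta^2/\xi^2$. We have $\beta=o(a^{-1/2})$ and $\beta\,dk=da/2a$. Young's convolution inequality therefore gives
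$$\log\frac{\Lambda_\xi(1)}{\Lambda_\xi(k_0)}\le\frac1{2\xi}\Big(\sup_{[k_0,1]}\beta+\int_{k_0}^1\beta^2\Big)=\frac{o(a(k_0)^{-1/2})}{\xi}\to0 .$$
Thus $\limsup\xi\Lambda_\xi(1)\le\delta/2$ for every $\delta>0$.

Finally, $\pi_k^\pm(\{k\})\le2a^{-1/2}\Lambda_\xi(k)\to0$. Reflection handles $-k$. ∎

For real $\omega$, the generator $e^{i\omega s}$ gives $X_\omega=(\phi,\,ia\sigma)e^{i\omega u}$, where $\phi(k)$ and $\sigma(k)$ are real and
$$\phi'=-\omega\sigma,\qquad\sigma'=\omega\phi-2\beta\sigma.\tag{2.5}$$
The function $E_\omega=\phi^2+\sigma^2$ is positive, and satisfies $E_\omega(0+)=1$ and $E_\omega'=-4\beta\sigma^2$.

**Lemma 2.4.** *If $\omega\ne0$, then $E_\omega(k)\to0$ as $k\to\infty$.*

*Proof.* Suppose $\inf E_\omega>0$. For each $\ell>0$, the integrals of $\sigma^2$ over intervals of length $\ell$ in $[1,\infty)$ then have a positive lower bound. Otherwise, since $\beta$ is bounded there, translates of $(\phi,\sigma)$ would converge uniformly on $[0,\ell]$ to $(\phi_\infty,0)$, with $\phi_\infty$ a nonzero constant. This contradicts the integrated second equation in (2.5).

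The function $c\beta=\frac12\,d\log a/d\log\rho$ is Lipschitz in $\log\rho$. Its upper limit at infinity is at least $\frac12$, because $a\ge\rho/C$. So $c\beta\ge\frac14$ on infinitely many disjoint intervals $I_n\subset[1,\infty)$ that have a fixed length in $\log\rho$.

On $I_n$, the sound speed $c$ is comparable to the $k$-length $|I_n|$, which is therefore bounded below. Hence $\beta\ge1/(C|I_n|)$ on $I_n$, and $\int_{I_n}\sigma^2\ge|I_n|/C$. This gives $\int\beta\sigma^2=\infty$, which contradicts $E_\omega'=-4\beta\sigma^2$. ∎

### Packets and causality

The components of $X_\omega$ satisfy $|F|^2=|G|^2=aE_\omega/4$. Here $E_\omega$ is nonincreasing and $a^2E_\omega$ is nondecreasing. Suppose a multiple of $X_\omega$ has $|F|\le1$ at a level $k_1$, and write $a_1=a(k_1)$. Then at all levels
$$|F|^2\le\max\Big(\frac a{a_1},\frac{a_1}a\Big),\qquad|\Psi|\le\frac{2\max(a,a_1)}{a_1^{1/2}},\qquad|\Phi|\le2a_1^{-1/2}+2|\omega|a_1^{1/2}v.\tag{2.6}$$
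For $k<k_1$, the last bound follows by integrating $\Phi_k=i\omega\Psi/a$.

A *packet* is a superposition $X=\int b(\omega)X_\omega\,d\omega$ for which $bE_\omega(k_1)^{1/2}$ is bounded and rapidly decreasing in $\omega$. By (2.6), this condition does not depend on $k_1$. Conjugates and $u$-translates of packets are packets. The function $F(k_1,\cdot)$ can be prescribed to be any Schwartz function, and $G(k_1,\cdot)$ then has the same $H^1$ norm.

Solutions of (2.2) satisfy $\partial_k(|F|^2-|G|^2)=\partial_u(|F|^2+|G|^2)$. So along a line $u=u_0+\lambda k$,
$$I(k):=\int_{-\infty}^{u_0+\lambda k}(|F|^2-|G|^2)\,du\quad\text{satisfies}\quad I'=(1+\lambda)|F|^2+(1-\lambda)|G|^2.\tag{2.7}$$

Every packet is *causal*, in the sense that
$$\int_{-\infty}^{u_0}|G(k,u)|^2du\le\int_{-\infty}^{u_0}|F(k,u)|^2du\qquad\text{for all }k>0,\ u_0\in\mathbb R.\tag{2.8}$$
To see this, take $\lambda=0$ and suppose first that $b$ has compact support. Then $|F|^2-|G|^2=\operatorname{Re}\Phi\overline\Psi$, with $\|\Phi\|_{L^2}\le C$ and $\|\Psi\|_{L^2}\le Ca$. So $I(0+)=0$ and $I\ge0$. The general case follows by truncating $b$ and using Plancherel's theorem at level $k$.

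## 3. The reduction theorem: singularity of the marginals

**Theorem 2.** *Assume (H1)–(H3). Let $\nu$ be a probability measure on $\mathbb H$, and write $\langle\cdot\rangle$ for integration against $\nu$. Suppose that $\langle W\rangle<\infty$ and that*
$$\langle X\wedge Y\rangle=\langle X\rangle\wedge\langle Y\rangle\tag{T}$$
*for $X=X_\omega$, $Y=X_{\omega'}$ and all real $\omega,\omega'$. Then $\nu$ is a Dirac mass.*

Relation (T) extends to the case where each of $X,Y$ is either a packet or an $X^\psi$ with $\psi$ bounded and Borel. For packets and Schwartz generators this is Fubini's theorem, using (2.6) and $(1+v)(1+a)\le CW$. Bounded Borel generators follow by the monotone class theorem.

**Lemma 3.1.** *There are multiples $Z_\omega$ of $X_\omega$, with components $(F_\omega(k),G_\omega(k))e^{i\omega u}$, and numbers $S=S(\omega)$ of modulus one, such that for all $k>0$ and $\omega\neq0$,*
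$$|F_\omega|=|G_\omega|\le C\Big(1+\frac{a^{-1/2}}{|\omega|}+\frac{a^{1/2}}{|\omega|^{1/2}}\Big),\qquad a^{-1/2}|F_\omega+G_\omega|\le C(1+v),\tag{3.1}$$
$$|F_\omega-e^{i\omega k}|+|G_\omega-Se^{-i\omega k}|\le\frac{CW(k)}{|\omega|}.\tag{3.2}$$
*For fixed $k$, as $|\omega|\to\infty$,*
$$\begin{aligned}F_\omega&=\Big(1+\frac\Theta{2i\omega}\Big)e^{i\omega k}-\frac\beta{2i\omega}Se^{-i\omega k}+o(|\omega|^{-1}),\\ G_\omega&=\Big(1-\frac\Theta{2i\omega}\Big)Se^{-i\omega k}+\frac\beta{2i\omega}e^{i\omega k}+o(|\omega|^{-1}).\end{aligned}\tag{3.3}$$

*Proof.* Choose $C_0$ with $\beta\le C_0\max(1,a^{-1/2})$, and let $J_\omega=\{k:\ C_0^2\omega^{-2}\le a\le|\omega|\}$. There is $\omega_0$ such that, for $|\omega|\ge\omega_0$, this interval contains $k=1$, and $\beta\le|\omega|$ and $\mathcal I\le C|\omega|$ on it. For $|\omega|<\omega_0$ take $Z_\omega=0$ and $S=1$.

Now let $|\omega|\ge\omega_0$. The function $y=\frac12a^{1/2}(\phi+i\sigma)$ solves $y'=i\omega y+\beta\bar y$. Therefore
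$$A:=e^{-i\omega k}\Big(y+\frac\beta{2i\omega}\bar y\Big)\quad\text{solves}\quad A'=e^{-i\omega k}\,\frac{\beta^2y+\beta'\bar y}{2i\omega}.$$
On $J_\omega$ we have $|y|\le2|A|$, so Gronwall's inequality gives $|A/A(1)-1|\le C\mathcal I/|\omega|$.

Put $Z_\omega=X_\omega/A(1)$ and $S=\overline{A(1)}/A(1)$. Then
$$G_\omega=S\overline{F_\omega},\qquad F_\omega=e^{i\omega k}\frac A{A(1)}-\frac\beta{2i\omega}G_\omega .$$
This proves (3.1) and (3.2) on $J_\omega$, where $|F_\omega|\le C$. Outside $J_\omega$, applying (2.6) at the nearer endpoint gives (3.1). There $|\omega|\le CW$, so (3.2) follows from (3.1).

Finally, inserting (3.2) in the equation for $A'$ gives, for fixed $k$,
$$\frac{A(k)}{A(1)}=1+\frac1{2i\omega}\int_1^k\big(\beta^2+S\beta'e^{-2i\omega\kappa}\big)d\kappa+O(\omega^{-2}).$$
The Riemann–Lebesgue lemma now gives (3.3). ∎

The coefficient $S$ describes reflection at the vacuum. We never compute it. We use only $|S|=1$ and causality, and this is why no asymptotics of $p$ are needed.

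Fix $h\in C_c^\infty(0,L)$. For $N\ge1$, let
$$f(x)=h''(Nx),\qquad f^\flat(x)=N^{-1}h'(Nx).$$
Let $g,g^\flat$ be the images of $f,f^\flat$ under the Fourier multiplier $S$. Let $F,G$ be the components of the packet $\frac1{2\pi}\int\hat f(\omega)Z_\omega\,d\omega$. In the rest of this section, $\|\cdot\|_1$ and $\|\cdot\|_2$ are norms for the measure $N\,du$ at fixed $k$.

**Lemma 3.2.** *For all $k$ and $N$, we have $N\|\operatorname{Im}F\overline G\|_1\le C_hW(k)$. For fixed $k$, as $N\to\infty$,*
$$\Big\|F\overline G-\frac\beta2\Big(f(w)\overline{f^\flat(w)}-g^\flat(z)\overline{g(z)}\Big)\Big\|_1=o(1/N).\tag{3.4}$$

*Proof.* Constants may depend on $h$. For a Fourier multiplier $m$,
$$\|m(D)f\|_2^2=\frac1{2\pi}\int|m(N\zeta)|^2\zeta^4|\hat h(\zeta)|^2d\zeta .$$
So a multiplier of size $|\omega|^{-j}$, with $0\le j\le2$, contributes $O(N^{-j})$. Thus (3.2) gives
$$\|F-f(w)\|_2+\|G-g(z)\|_2\le CW/N.\tag{3.5}$$
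The same estimate holds for the packet built from $f^\flat$, with $N^2$ in place of $N$. By (3.3) and dominated convergence, for fixed $k$ and in the norm $\|\cdot\|_2$,
$$\begin{aligned}F&=f(w)+\tfrac\Theta2f^\flat(w)-\tfrac\beta2g^\flat(z)+o(1/N),\\G&=g(z)-\tfrac\Theta2g^\flat(z)+\tfrac\beta2f^\flat(w)+o(1/N).\end{aligned}\tag{3.6}$$

*The reflected wave is small on the negative axis.* Apply (2.8) at a level $\kappa>0$ on the half-line $u\le-\kappa$. There $f(w)=f^\flat(w)=0$ and $z\le-2\kappa$. Estimate (3.5) and its analogue for $f^\flat$ give
$$\|g\,1_{(-\infty,-2\kappa]}\|_2\le\frac{CW(\kappa)}N,\qquad\|g^\flat1_{(-\infty,-2\kappa]}\|_2\le\frac{CW(\kappa)}{N^2}.\tag{3.7}$$
For fixed $\kappa$, (3.6) now shows that $F=o(1/N)$ on this half-line. By (2.8) the same holds for $G$. Hence
$$\|g\,1_{(-\infty,-2\kappa]}\|_2=o(1/N).\tag{3.8}$$

*Proof of (3.4).* Multiply the expansions (3.6). On the support of $f(w)$ and $f^\flat(w)$ we have $z\le L/N-2k$, which is at most $-k$ for large $N$. By (3.7) and (3.8) with $\kappa=k/2$, every product of a function of $w$ with a function of $z$ is $o(1/N)$. This leaves (3.4).

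*The uniform bound.* Let $M=L\operatorname{Lip}(1/W)$. There are three cases.

- Suppose $W(k)\le N/M$. By Lemma 2.1(c), $\kappa=k-L/(2N)$ is positive and $W(\kappa)\le2W(k)$. On the support of $f(w)$ we have $z\le-2\kappa$. So (3.5) and (3.7) give $\|F\overline G\|_1\le CW/N$.
- Suppose $W(k)>N/M$ and $a\ge N^{-2}$. Then (3.1) gives $\|F\overline G\|_1\le C(1+a/N)\le CW/N$.
- Suppose $a<N^{-2}$. Then (3.1) gives $\|\Psi\|_2\le C/N$ and $\|\Phi\|_2\le CW$. We conclude from $2\operatorname{Im}F\overline G=\operatorname{Im}\overline\Phi\Psi$. ∎

**Proposition 3.3.** *The image $\nu^+$ of $\nu$ under $w$ is singular with respect to Lebesgue measure.*

*Proof.* Let $\tau$ be the image of the finite measure $\beta\nu$ under $w$. Since $\beta>0$, it suffices to show that $\tau$ is singular.

Fix $\delta>0$. Let $h_1$ be a multiple of $e^{ix}\theta(x/L)$, where $0\ne\theta\in C_c^\infty(0,\frac12)$. Choose the multiple and a large $L$ so that
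$$\|h_1''\|_{L^2}=1,\qquad\|h_1'+ih_1''\|_{L^2}\le\delta .$$
Let $h_2=h_1(\cdot-L/2)$, so that $h_1$ and $h_2$ have disjoint supports.

For $\alpha\in\mathbb C^2$, apply the construction above to $h=\alpha_1h_1+\alpha_2h_2$, and set
$$Q_\alpha(k,u)=2N\operatorname{Im}F\overline G-\beta\big(|f(w)|^2+|g(z)|^2\big).$$
We have $\|Nf^\flat+if\|_2=\|Ng^\flat+ig\|_2\le\delta|\alpha|$. So Lemma 3.2 gives
$$\|Q_\alpha\|_1\le C_hW,\qquad\limsup_{N\to\infty}\|Q_\alpha\|_1\le2\delta\beta|\alpha|^2 .$$

The quantity $Q_\alpha$ is a Hermitian form in $\alpha$. Hence $Q_*=\sup_{|\alpha|=1}|Q_\alpha|$ is at most an absolute constant times the sum of $|Q_\alpha|$ over $\alpha=(1,0),(0,1),(1,1),(1,i)$. Since $\langle W\rangle<\infty$, Fubini's theorem and the reverse Fatou lemma yield
$$\limsup_{N\to\infty}\int N\langle Q_*(k,u-s)\rangle\,ds\le C\delta\langle\beta\rangle,\tag{3.9}$$
with an absolute constant $C$.

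For each $s$ and $N$, choose a unit vector $\alpha$ such that the packet $X$, translated by $s$, has $\langle\Phi\rangle=0$. This is possible because it is one linear condition on $\mathbb C^2$. Now $X\wedge\overline X=-4i\operatorname{Im}F\overline G$, so (T) gives $\langle\operatorname{Im}F\overline G\rangle=0$ for the translated packet. Dropping the nonnegative term $\beta|g|^2$, we obtain
$$\min_{j=1,2}\int N|h_j''(N(w-s))|^2\,d\tau(w)\le N\langle Q_*(k,u-s)\rangle .$$

By Lebesgue's differentiation theorem, the left side tends for a.e. $s$ to the density of the absolutely continuous part of $\tau$. By Fatou's lemma and (3.9), that part has mass at most $C\delta\langle\beta\rangle$. Let $\delta\to0$. ∎

## 4. The reduction theorem: from singular marginals to a Dirac mass

Disintegrate $\nu=\int\nu_w\,d\nu^+(w)$ over the level lines of $w$. For $\nu^+$-a.e. $w$ we have $\int W\,d\nu_w<\infty$. For such $w$ and bounded real Borel $\psi$, Lemma 2.1(b) allows us to define
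$$\mathcal L_w(\psi)=\Big(\int G^\psi\,d\nu_w,\ \int(\Theta G^\psi-\beta F^\psi)\,d\nu_w\Big)\in\mathbb R^2 .$$

**Lemma 4.1.** *Suppose that $\psi$ vanishes on $[s_0,\infty)$ and that $\langle X^\psi\rangle=0$. Then $\mathcal L_w(\psi)=0$ for $\nu^+$-a.e. $w>s_0$.*

*Proof.* Put $Y=X^\psi$. It vanishes where $z\ge s_0$. By (T), $\langle X\wedge Y\rangle=0$ for every packet $X$.

Fix $k_*>0$ and let $s_1=s_0+2k_*$. For $h\in C_c^\infty(s_1,\infty)$, let $X^0$ be the solution of (2.2) on $k\ge k_*$ with
$$F^0=h'(w)+\tfrac\Theta2h(w),\qquad G^0=\tfrac\beta2h(w)\qquad\text{at }k=k_* .$$
It vanishes where $w\le s_1$. Extend it by zero to $k<k_*$.

*Step 1: $\langle X^0\wedge Y\rangle=0$.* For $k_1>k_*$, let $X$ be the packet with $F(k_1,\cdot)=F^0(k_1,\cdot)$. We compare $X$ with $X^0$.

Take a point with $k<k_1$ and $w<s_1$, and a line through it with slope $\lambda\in(-1,1)$ close to $-1$. For $X$, the function $I$ in (2.7) is nondecreasing, is nonnegative by (2.8), and has $I(k_1)\le0$. So $I'=0$ on $(0,k_1)$, and $X$ vanishes at the point.

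Next take a point with $k_*<k<k_1$ and $z<s_0$, and a line through it with slope $\lambda\in(-1,1)$ close to $1$. This line meets $k=k_*$ where $w<s_1$. For $X-X^0$ we thus have $I(k_*)=0$ and $I(k_1)\le0$. So $X=X^0$ at the point.

Together these show that $X=X^0$ on $\{k\le k_1,\ z<s_0\}$.

By (2.3), $\|F^0(k_1)\|_{H^1}\le Ca(k_1)^{1/2}$, and $G(k_1)$ has the same $H^1$ norm. Sobolev embedding and (2.3) then bound the components of $X$ by $Ca^{1/2}$ for $k\ge k_1$, with $C$ independent of $k_1$. The components of $X^0$ and $Y$ obey the same bound. Therefore
$$|\langle X^0\wedge Y\rangle|=|\langle(X^0-X)\wedge Y\rangle|\le C\langle a\,1_{k>k_1}\rangle\to0\qquad(k_1\to\infty).$$

*Step 2: expansion of $X^0$.* Let $G_1$ solve
$$(\partial_k+\partial_u)G_1=\tfrac12(\beta\Theta-\beta')h(w),\qquad G_1(k_*,\cdot)=0 .$$
These characteristics cross the level lines of $w$ transversally. So Lemma 2.1 gives $|G_1|\le C\log(2+a)\|h\|_{L^1}$. Write
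$$F^0=h'(w)+\tfrac\Theta2h(w)+F_2,\qquad G^0=\tfrac\beta2h(w)+G_1+G_2 .$$
Then $(F_2,G_2)$ has zero data and solves (2.2) with the source $\beta G_1$ added to the first equation. Duhamel's formula, (2.3) and $\beta\,dk=da/2a$ give
$$|F_2|+|G_2|\le2a^{1/2}\int_{k_*}^\infty a^{-1/2}\beta\,\|G_1\|_{L^\infty}\,dk\le Ca^{1/2}\|h\|_{L^1}.$$
In this step $C$ depends on $k_*$ but not on $h$.

*Step 3: use of singularity.* Let $m_1,m_2$ be the two entries of the vector measure $\mathcal L_w(\psi)\,d\nu^+(w)$. Steps 1 and 2, together with $\langle a\rangle<\infty$, give
$$\Big|\int h'\,dm_1+\frac12\int h\,dm_2\Big|\le C\|h\|_{L^1}.$$
So the distribution $m_1'-\frac12m_2$ belongs to $L^\infty(s_1,\infty)$.

In particular $m_1'$ is a measure, so $m_1$ is absolutely continuous on $(s_1,\infty)$. It is also singular by Proposition 3.3, so it vanishes there. Then $m_2$ is both a bounded function and singular, so it vanishes too. Let $k_*\to0$. ∎

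**Proposition 4.2.** *For $\nu^+$-a.e. $w_0$, we have $\nu\{z<w_0<w\}=0$.*

*Proof.* For each finite set $B\subset\mathbb Q$, apply Lemma 4.1 to a basis of
$$\big\{\psi\in\operatorname{span}(1_{(-\infty,r)}:r\in B):\ \langle X^\psi\rangle=0\big\}.$$
This produces only countably many null sets. So for $\nu^+$-a.e. $w_0$ there is a real $2\times2$ matrix $T$ such that
$$\mathcal L_{w_0}(\psi)=T\langle X^\psi\rangle\tag{4.1}$$
for $\psi=1_{(-\infty,r)}$ and all rational $r<w_0$. Both sides are integrals of $\psi$ against finite vector measures. Hence (4.1) holds for every bounded Borel $\psi$ that vanishes on $[w_0,\infty)$.

Take $\psi_\xi=\xi e^{\xi(s-w_0)}1_{s<w_0}$. Since $\pi_k^\pm(\{k\})=0$, the truncation has no effect on the line $w=w_0$. Lemma 2.3 and dominated convergence, justified by Lemma 2.1(b), give
$$\mathcal L_{w_0}(\psi_\xi)=\xi\Lambda_\xi(1)\Big(\delta_\xi,\ -\int\beta\,d\nu_{w_0}+o(1)\Big),\qquad0<\delta_\xi\to0\quad(\xi\to\infty).$$
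The directions of these vectors tend to the vertical but are never vertical. So the vectors span $\mathbb R^2$, and $T$ is invertible.

The vectors also tend to zero, because $\xi\Lambda_\xi(1)\to0$. By (4.1), $\langle\Phi^{\psi_\xi}\rangle\to0$.

On the other hand, $\Phi^{\psi_\xi}\ge0$, and Lemma 2.2 gives $\liminf_{\xi\to\infty}\Phi^{\psi_\xi}>0$ wherever $z<w_0<w$. Fatou's lemma finishes the proof. ∎

**Proof of Theorem 2.** The hypotheses are invariant under $u\mapsto-u$, so Proposition 4.2 also holds for the image of $\nu$ under $z$.

Attach to each state the open interval $(z,w)$. For $\nu\otimes\nu$-a.e. pair of states, neither interval contains an endpoint of the other. The exceptional pairs form an open set, so this holds for every pair in $\operatorname{supp}\nu$. Thus distinct points of the support have disjoint intervals, and the support is countable.

Let $(k_0,u_0)$ be an atom of mass $\alpha>0$, with interval $J$ and pressure $p_0>0$. The pairs generated by $1_J$ and $(s-u_0)1_J$ vanish at every other point of the support. At $(k_0,u_0)$ they equal $(1,0)$ and $(0,p_0)$. So (T) reads $\alpha p_0=\alpha^2p_0$, and $\alpha=1$. ∎

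## 5. Uniform estimates

We drop the index $\varepsilon\in(0,1]$. Constants may depend on $T>0$ and on a bounded interval $K$, but not on $\varepsilon$. Double integrals are over $(0,T)\times\mathbb R$ unless stated otherwise. By Lemma 2.1(d),
$$\rho+p+\rho e\le C(1+e^*).$$

**Lemma 5.1.** *We have*
$$\sup_{t\le T}\Big(\mathcal E[\rho,u]+\varepsilon^2\int\frac{\rho_x^2}{\rho^3}\,dx\Big)+\varepsilon\iint(u_x^2+k_x^2)\le C.$$

*Proof.* The velocity $\tilde u=u+\varepsilon\rho_x/\rho^2$ satisfies $\rho(\tilde u_t+u\tilde u_x)+p_x=0$. For $U=u$ and for $U=\tilde u$, integration by parts gives
$$\frac d{dt}\mathcal E[\rho,U]+D_U=\big[\bar u\,p(\bar\rho)\big]_{-\infty}^{+\infty}-\int\Big(\bar u_x\big(p+\rho u(U-\bar u)\big)+\rho u\,\partial_x\Pi'(\bar\rho)\Big)dx .$$
Here $D_u=\varepsilon\int u_x(u_x-\bar u_x)\ge\frac\varepsilon2\int u_x^2-C$ and $D_{\tilde u}=\varepsilon\int k_x^2$.

The integrand on the right has fixed compact support, so the right side is at most $C(1+\mathcal E[\rho,u]+\mathcal E[\rho,\tilde u])$. Add the two identities and apply Gronwall's inequality. ∎

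For fixed $\varepsilon$, the lemma bounds $\int\sqrt{e^*}\rho^{-3/2}|\rho_x|\,dx$. We have $e^*\ge(1+\rho)/C$ for very small and very large $\rho$, and $\int\sqrt{1+\rho}\,\rho^{-3/2}d\rho$ diverges at both ends. So $\rho$ stays between positive constants on $[0,T]$. These are the bounds needed to continue the viscous solution globally.

**Lemma 5.2.** *We have $\displaystyle\int_0^T\!\!\int_K\big(\rho p+\rho|u|^3+p|u|\big)\,dx\,dt\le C$.*

*Proof.* *Density.* Let $\zeta\in C_c^\infty(\mathbb R)$ equal $1$ on $K$. Test the momentum equation with $\zeta M$, where
$$M=\int_{-\infty}^x\zeta\rho,\qquad M_t=-\zeta\rho u+\int_{-\infty}^x\zeta_x\rho u .$$
The terms $\zeta^2\rho^2u^2$ cancel. Lemma 5.1 then gives
$$\iint\zeta^2\rho p\le C+\varepsilon\iint\zeta^2\rho u_x\le C+C\Big(\iint\zeta^2\rho^2\Big)^{1/2}.$$
Since $\rho^2\le C(1+\rho p)$, this bounds $\iint\zeta^2\rho p$.

*Velocity.* Let $R=1+\max(|\bar u|+k(\bar\rho))$. Choose a smooth odd $\psi$ that vanishes on $[-R,R]$ and satisfies $|\psi''|\le1$ and $\psi'\ge(|s|-R-1)_+$.

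Since $\pi_k$ is even, $\Phi^\psi$ is odd in $u$, and Jensen's inequality gives $\Phi_u^\psi\ge(|u|-R-1)_+$. By (2.4),
$$q^\psi\ge\tfrac12\rho|u|(|u|-R-1)_+^2+p\,(|u|-R-1)_+ .\tag{5.1}$$

We also have $|\Phi^\psi_u|\le|u|+\sqrt{2e}$ and $|\eta^\psi|\le\frac12\rho u^2+\rho e$. The pair vanishes where $|u|+k\le R$, and in particular for large $|x|$. Where $|u|+k>R$, the relative energy density has a positive lower bound. Hence $\int|\eta^\psi|\,dx\le C\mathcal E[\rho,u]\le C$.

Test (2.1) with a smooth nondecreasing $\zeta(x)$ whose derivative has compact support and equals $1$ on $K$. By (2.4) and Lemma 5.1,
$$\iint q^\psi\zeta_x\le C+C\varepsilon\iint(u^2+e)\,\zeta_x .$$
The term in $e$ is bounded, since $e\le C+\rho e$.

For the term in $u^2$, note that at each time the set $\{\rho<\frac12\min\bar\rho\}$ has measure at most $C$. By the energy bound, a fixed large interval therefore contains a point where $|u|\le C$. Thus $u^2\le C+C\int u_x^2\,dx$ on $\operatorname{supp}\zeta_x$, and this term is bounded too. Now use (5.1). ∎

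## 6. Proof of Theorem 1

**Step 1: admissible approximations exist.** On $|x|>n$, replace the data by $(\bar\rho,\bar u)$. On $|x|\le n$, truncate $\rho_0$ to $[1/n,n]$, and replace $u_0$ by $\bar u$ wherever $\rho_0\notin[1/n,n]$ or $|u_0|>n$. For large $n$ this does not increase $\mathcal E$. The density and momentum converge in $L^1_{loc}$ by dominated convergence.

Now mollify at a sufficiently small scale depending on $n$. Finally let $n=n(\varepsilon)\to\infty$ so slowly that $\varepsilon^2\int\rho_x^2\rho^{-3}dx\le1$.

**Step 2: a mass-weighted Young measure.** The function $V=v+p+|u|^3$ has compact sublevel sets in $\mathbb H$, and $W\le CV$. By Lemma 5.2, $\rho^\varepsilon V$ is bounded in $L^1_{loc}$ and $\rho^\varepsilon$ is bounded in $L^2_{loc}$.

Pass to a subsequence such that $\rho^\varepsilon\rightharpoonup\rho$ and the measures $\rho^\varepsilon\delta_{(k^\varepsilon,u^\varepsilon)}\,dt\,dx$ converge. By tightness and disintegration, their limit is $\rho\,\nu_{t,x}\,dt\,dx$. For a.e. $(t,x)$ with $\rho>0$, $\nu_{t,x}$ is a probability measure on $\mathbb H$ with $\langle V\rangle<\infty$. Moreover,
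$$\rho^\varepsilon H(k^\varepsilon,u^\varepsilon)\rightharpoonup\rho\langle H\rangle\quad\text{in }L^1_{loc}\tag{6.1}$$
for every continuous $H$ with $H=o(V)$ as $V\to\infty$. We may also assume that
$$\rho^\varepsilon(1+|u^\varepsilon|)+\varepsilon\big(|u_x^\varepsilon|^2+|k_x^\varepsilon|^2\big)$$
converges vaguely to a Radon measure $\mathfrak m$.

**Step 3: Tartar's relation.** We prove the div–curl statement we need directly; compare [CDM]. Take two of the entropies $X_\omega$ with rational frequencies, and call them $Y_1,Y_2$. Write (2.1) for them as
$$\partial_t\eta_i+\partial_x\tilde q_i=d_i,\qquad\tilde q_i=q_i-\varepsilon\,\partial_u\Phi_i\,u_x^\varepsilon .$$

We have $|\eta_i|\le\rho^\varepsilon$, and $\tilde q_i-q_i\to0$ in $L^2_{loc}$. By Lemma 2.4, $Y_1\wedge Y_2=o(V)$. So (6.1) gives the weak $L^1_{loc}$ limits
$$\eta_i\rightharpoonup\bar\eta_i=\rho\langle\Phi_i\rangle,\qquad\tilde q_i\rightharpoonup\bar q_i=\rho\langle u\Phi_i+v\Psi_i\rangle,\qquad\eta_1\tilde q_2-\eta_2\tilde q_1\rightharpoonup\rho\langle Y_1\wedge Y_2\rangle .$$

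For $\zeta\in C_c^\infty((0,\infty)\times\mathbb R)$, put
$$A_i=\tfrac12\operatorname{sgn}*_x(\zeta\eta_i),\qquad r_i=\zeta_t\eta_i+\zeta_x\tilde q_i .$$
Then $\partial_xA_i=\zeta\eta_i$ and $\partial_tA_i=-\zeta\tilde q_i+\frac12\operatorname{sgn}*_x(r_i+\zeta d_i)$. Integration by parts gives
$$\iint\zeta^2(\eta_1\tilde q_2-\eta_2\tilde q_1)=\iint\big(A_2(r_1+\zeta d_1)-A_1(r_2+\zeta d_2)\big).\tag{6.2}$$

Fix a Lebesgue point of the limits above at which $\mathfrak m(B_\ell)=O(\ell^2)$, where $B_\ell$ is the closed square of half-side $\ell$ about the point. Almost every point qualifies. Let $\zeta$ be a fixed nonzero profile rescaled to $B_\ell$.

The continuity equation gives
$$\|A_i\|_{L^\infty}\le C\ell^{-1}\iint_{B_{2\ell}}\rho^\varepsilon(1+|u^\varepsilon|).$$
So $\limsup_{\varepsilon\to0}\|A_i\|_{L^\infty}=O(\ell)$, and the terms in (6.2) containing $d_i$ contribute $O(\ell^3)$ in the limit.

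For fixed $\ell$, the $A_i$ are bounded in $L^\infty\cap W^{1,1}_{loc}$, so they converge locally in measure. The $r_i$ converge weakly in $L^1$. Their limits $\bar A_i,\bar r_i$ are given by the same formulas in terms of $\bar\eta_i,\bar q_i$. Hence
$$\iint\zeta^2\rho\langle Y_1\wedge Y_2\rangle=\iint(\bar A_2\bar r_1-\bar A_1\bar r_2)+O(\ell^3).$$

Divide by $\ell^2$, rescale to the unit square, and let $\ell\to0$. Then $\bar A_i/\ell$ converges boundedly in measure and $\ell\bar r_i$ converges in $L^1$. The limits are the corresponding expressions for the constant fields given by the values of $(\bar\eta_i,\bar q_i)$ at the point. Identity (6.2) for constant fields now yields
$$\rho\langle Y_1\wedge Y_2\rangle=\bar\eta_1\bar q_2-\bar\eta_2\bar q_1\quad\text{a.e.}\tag{6.3}$$

Where $\rho>0$, the choice $Y_2=(1,0)$ gives
$$\rho\langle u\Phi+v\Psi\rangle=\rho\langle u\rangle\langle\Phi\rangle+\langle\Psi\rangle.\tag{6.4}$$
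Substituting (6.4) into (6.3) gives (T) for rational frequencies. By dominated convergence, (T) holds for all real frequencies.

**Step 4: strong convergence.** By Theorem 2, a.e. on $\{\rho>0\}$ the measure $\nu_{t,x}$ is a Dirac mass at a state with some density $\rho_*$ and velocity $u$. Then (6.4) reads $(\rho/\rho_*-1)\Psi=0$. Since $\Psi=i\omega\,p(\rho_*)+O(\omega^2)$ is nonzero for small $\omega\ne0$, we get $\rho_*=\rho$. Set $u=0$ where $\rho=0$.

Apply (6.1) with $H=v^{1/2}$, $1$, $v^{1/2}u$ and $u^2$. It shows that $\sqrt{\rho^\varepsilon}$ and $\sqrt{\rho^\varepsilon}u^\varepsilon$ converge weakly to $\sqrt\rho$ and $\sqrt\rho\,u$, and that their local $L^2$ norms converge. So they converge strongly in $L^2_{loc}$, and a.e. along a further subsequence.

Lemma 5.2 and $|\rho u|^{3/2}\le\rho^2+\rho|u|^3$ give the stated exponents. The bounds in (i) follow from Fatou's lemma.

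**Step 5: the entropy balance.** Let $\psi''\in C_c^\infty$. Then $|\Phi^\psi|\le C(1+|u|+\sqrt e)$ and $|\Psi^\psi|\le Cp$. By Lemma 2.1(d), both $\Phi^\psi$ and $u\Phi^\psi+v\Psi^\psi$ are $o(V)$. So (6.1) passes $\eta^\psi$ and $q^\psi$ to the limit, while $\varepsilon\Phi_u^\psi u_x^\varepsilon\to0$ in $L^2_{loc}$.

The initial terms converge by Vitali's theorem. Indeed, $|\eta^\psi|\le C(\rho+|\rho u|+\rho\sqrt e)$, and the energy bound makes $\rho_0^\varepsilon\sqrt{e(\rho_0^\varepsilon)}$ locally equi-integrable.

It remains to treat the right side of (2.1). Consider the measures
$$\varepsilon|u_x^\varepsilon|^2\,\delta_{(k^\varepsilon,u^\varepsilon)}\,dt\,dx,\qquad\varepsilon u_x^\varepsilon k_x^\varepsilon\,\delta_{(k^\varepsilon,u^\varepsilon)}\,dt\,dx$$
on $\{t\ge0,\ x\in\mathbb R,\ k\ge0,\ u\in\mathbb R\}$. By Lemma 5.1, along a subsequence they have vague limits $\mathfrak n_1\ge0$ and $\mathfrak n_2$, finite on bounded time intervals.

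The functions $\Phi^{\psi''}$ and $\Psi^{\psi''}/a$ are continuous on $\{k\ge0\}$ and are supported in $|u|\le k+C$. They are bounded by $\int|\widehat{\psi''}(\omega)|E_\omega(k)^{1/2}d\omega$, which tends to zero as $k\to\infty$ by Lemma 2.4. So they vanish at infinity, and we may test the vague convergence against them.

By (2.4), this proves (1.3), with $\mu$ defined by
$$\int\varphi(t,x)\chi(s)\,d\mu=\int\varphi\,\Phi^\chi\,d\mathfrak n_1+\int\varphi\,\frac{\Psi^\chi}a\,d\mathfrak n_2$$
for bounded Borel $\chi$. Taking $\chi=1$ shows that the $(t,x)$-marginal of $\mu$ is that of $\mathfrak n_1$, which is nonnegative. This proves (ii). The generators $1$ and $s$ give the Euler equations, which completes (i).

**Step 6: the energy inequality.** We cut off the quadratic generator in the limit equation, an idea used for $\gamma$-laws in [CHW]. Under the assumption in (iii),
$$\rho e|u|\le C\big(p|u|+\rho p+\rho|u|^3\big).$$
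So the energy flux is locally integrable by (i).

Let $\chi\in C_c^\infty$ be even, with $0\le\chi\le1$ and $\chi=1$ near $0$. Define $\psi_n$ by $\psi_n''=\chi(s/n)$ and $\psi_n(0)=\psi_n'(0)=0$. Then $0\le\Phi^{\psi_n}\le\frac12u^2+e$. Since $\Phi^{\psi_n}$ is even in $u$ and $|\Phi^{\psi_n}_{uu}|\le1$, (2.4) gives $|\Psi^{\psi_n}|\le p|u|$.

At each state, $X^{\psi_n}=(\frac12u^2+e,\,pu)$ for large $n$. We may therefore let $n\to\infty$ in (1.3) by dominated convergence. For $\varphi\ge0$, the right side tends to $\int\varphi\,d\mathfrak n_1\ge0$. This proves (iii). ∎
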